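\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\F}{\dot{F}^{s}_{p,q}}

\begin{document}

\title{Finite-point formulas for Sobolev and Triebel--Lizorkin norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The formulas of Gagliardo, Bourgain--Brezis--Mironescu, Brezis--Van Schaftingen--Yung and Gu--Yung all recover a norm of a function from its values at two points at a time. We determine every Triebel--Lizorkin norm $\dot F^s_{p,q}(\R^N)$, with $s>0$ and $1<p,q<\infty$, that can be recovered in this way from finitely many points, and we find the least number of points in each case. In particular, $\|(-\Delta)^{s/2}u\|_{L^p}$ has such a formula if and only if $s$ is an integer or $p$ is an even integer. For the remaining exponents, no quantity that depends monotonically on the joint distribution of finitely many values of $u$ is equivalent to the norm. We also classify the formulas built on first differences. Under dilation and rotation invariance, they represent only $L^p$, the Gagliardo spaces and $\dot W^{1,p}$.
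\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to decide which norms on $\R^N$ can be computed by lifting to a finite product $\R^N\times\dots\times\R^N$, and how many factors are needed. By a \emph{$k$-point functional} we mean an expression
\begin{equation}\label{eq:Phi}
\Phi(u)=\int_{(\R^N)^k}\phi\big(x_1,\dots,x_k,u(x_1),\dots,u(x_k)\big)\,d\mu(x_1,\dots,x_k),
\end{equation}
where $u$ is real-valued, $\phi\geq0$ is any Borel function and $\mu$ is any $\sigma$-finite Borel measure. A \emph{$k$-point formula} for a quantity $\cN(u)$ is a sequence $(\Phi_n)$ of $k$-point functionals such that, for some $c,C>0$,
\begin{equation}\label{eq:formula}
c\,\cN(u)\leq\liminf_{n\to\infty}\Phi_n(u)\leq\sup_n\Phi_n(u)\leq C\,\cN(u)
\quad\text{for all }u\in C_c^\infty(\R^N).
\end{equation}
No convexity, homogeneity, continuity or invariance is required of the $\Phi_n$.

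To define the norms, fix a radial $\varphi\in C_c^\infty(\R^N)$ which equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\geq2$. Put $\psi(\xi)=\varphi(\xi)-\varphi(2\xi)$, let $\Delta_j$ be the Fourier multiplier with symbol $\psi(2^{-j}\xi)$, and set
\[
\|u\|_{\F(\R^N)}:=\|G_qu\|_{L^p(\R^N)},\qquad
G_qu:=\Big(\sum_{j\in\Z}|2^{js}\Delta_ju|^q\Big)^{1/q}.
\]
We write $\N=\{1,2,\dots\}$. The main result is the following.

\begin{theorem}\label{thm:main}
Let $N\in\N$, $s>0$ and $p,q\in(1,\infty)$. The least $k$ for which $\|u\|^p_{\F(\R^N)}$ has a $k$-point formula is
\[
\begin{cases}
s+1&\text{if } s\in\N \text{ and } q=2,\\
\lceil s\rceil+p/q&\text{if } s\notin\N\text{ and } p/q\in\N,\\
s+2p/q&\text{if } s\in\N,\ q\neq2\text{ and } p/q\in\N.
\end{cases}
\]
In all other cases there is no $k$-point formula for any $k$.
\end{theorem}

Since $\|u\|_{\dot F^s_{p,2}}\simeq\|(-\Delta)^{s/2}u\|_{L^p}$, it follows that
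\begin{quote}
\emph{$\|(-\Delta)^{s/2}u\|^p_{L^p}$ has a finite-point formula if and only if $s$ is an integer or $p$ is an even integer.}
\end{quote}
For example, when $0<s<1$, two points suffice for $p=2$, exactly three are needed for $p=4$, and no finite number will do for $p=3$. The substance of the theorem lies in the lower bounds. For $p/q\in\N$, the formulas come from multiplying out a square function of the kind introduced by Stein \cite{St} and Strichartz \cite{Str}, with the nodes placed economically.

Let us recall the formulas that motivate the definition. The oldest is the Gagliardo semi-norm, given for $0<s<1$ by
\[
|u|^p_{\dot W^{s,p}}=\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dx\,dy\simeq\|u\|^p_{\dot F^s_{p,p}}.
\]
Bourgain, Brezis and Mironescu \cite{BBM} obtained a two-point formula for $\|\nabla u\|_{L^p}^p$ by concentrating the kernel on the diagonal. Maz'ya and Shaposhnikova \cite{MS} recovered $\|u\|^p_{L^p}$ as $s\to0^+$; their formula satisfies \eqref{eq:formula} once the pairs with $|x-y|<1$ are discarded. Non-convex formulas were found by Nguyen \cite{Ng}, by Brezis, Van Schaftingen and Yung \cite{BVY}, and by Gu and Yung \cite{GY}. The last two papers use
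\begin{equation}\label{eq:level}
\lambda^p\,\mathcal L^{2N}\Big\{(x,y)\colon |u(x)-u(y)|\geq\lambda|x-y|^{\frac Np+s}\Big\},
\end{equation}
where $\mathcal L^{2N}$ is Lebesgue measure. This is a two-point formula for $\|\nabla u\|_{L^p}^p$ when $s=1$ and $\lambda\to\infty$, and for $\|u\|_{L^p}^p$ when $s=0$ and $\lambda\to0^+$. See \cite{BSVY} for a family containing the formulas of \cite{Ng,BVY}, and \cite{HYYZ,LYYYZ} for recent developments. Functionals with more than two points arise from higher differences and from Menger-type curvatures \cite{Da}.

Gu and Yung interpolated between the two endpoints. They showed that for $0<s<1$ the supremum of \eqref{eq:level} over $\lambda$ is controlled by $\|u\|^p_{\dot F^s_{p,2}}$, and asked about the reverse bound. That bound would have given a level set description of the whole Bessel potential scale between $L^p$ and $\dot W^{1,p}$. It fails, because the supremum is already controlled by $\|u\|^p_{\dot F^s_{p,\infty}}$ \cite{DM1}, and the space that it defines was identified in \cite{DSSVY}. Limiting formulas adapted to Bessel potentials have been obtained from differences of fractional order, which involve infinitely many points \cite{DM2}. Sharp comparisons with the Gagliardo semi-norms are in \cite{BSY}. These works analyze particular functionals, whereas Theorem~\ref{thm:main} concerns all of them at once.

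The proof also shows how close a formula can come when there is no exact one.

\begin{theorem}\label{thm:between}
Let $s\in(0,\infty)\setminus\N$, $1<p<\infty$ and $1<q\leq q_1<\infty$. There are $k$-point functionals $\Phi_n$ with
\begin{equation}\label{eq:between}
\|u\|^p_{\dot F^s_{p,q_1}}\lesssim\liminf_{n\to\infty}\Phi_n(u)\leq\sup_n\Phi_n(u)\lesssim\|u\|^p_{\F}
\quad\text{for all }u\in C_c^\infty(\R^N)
\end{equation}
if and only if $[p/q_1,p/q]$ contains an integer $m\leq k-\lceil s\rceil$.
\end{theorem}

One might hope to escape Theorem~\ref{thm:main} by leaving the format \eqref{eq:formula}. For instance, one could allow kernels that change sign, or replace the integral by a Lorentz or Orlicz quasi-norm. Our next result shows that this produces no further Triebel--Lizorkin norms. Write $U\prec_kV$ if
\[
\mathcal L^N\big\{x\colon (U(x+h_i))_{i=1}^k\in A\big\}\leq
\mathcal L^N\big\{x\colon (V(x+h_i))_{i=1}^k\in A\big\}
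\]
for all $h_1,\dots,h_k\in\R^N$ and all Borel sets $A\subset\R^k$.

\begin{theorem}\label{thm:stat}
Let $N,k\in\N$, $s>0$ and $p,q\in(1,\infty)$. Suppose that $s\notin\N$ or $q\neq2$, and that $p/q\notin\{1,\dots,k-1\}$. Then the following hold for every $\Lambda>0$.
\begin{enumerate}
\item[(i)] There are random functions $u,v$, each taking finitely many values in $C_c^\infty(\R^N)$, such that $(u(x_i))_{i=1}^k$ and $(v(x_i))_{i=1}^k$ have the same law for all $x_1,\dots,x_k\in\R^N$, and yet
$\E\|u\|_{\F}^p>\Lambda\,\E\|v\|_{\F}^p$.
\item[(ii)] There are $U,V\in C_c^\infty(\R^N)$ with $U\prec_kV$ and $\|U\|_{\F}>\Lambda\|V\|_{\F}$.
\end{enumerate}
\end{theorem}

Part (i) excludes limits of functionals \eqref{eq:Phi} with signed kernels, even without a uniform bound. Part (ii) excludes every quantity that is monotone under $\prec_k$. In particular, for $0<s<1$ and $p\ne2$, the question of Gu and Yung cannot be repaired by any other monotone combination of the measures of the sets $\{x\colon|u(x+h)-u(x)|\geq\lambda\}$.

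Finally, for formulas built on the first differences $\delta_hu(x):=u(x+h)-u(x)$, we need not stay in the Triebel--Lizorkin scale.

\begin{theorem}\label{thm:two}
Let $1\leq p<\infty$, and let $\cN\colon C_c^\infty(\R^N)\to[0,\infty)$ satisfy $\cN(\lambda u)=|\lambda|^p\cN(u)$ for $\lambda\in\R$. Suppose that \eqref{eq:formula} holds with two-point functionals of the form
\[
\Phi_n(u)=\int_{\R^N\setminus\{0\}}\int_{\R^N}\phi_n\big(h,\delta_hu(x)\big)\,dx\,d\mu_n(h).
\]
Then there are a constant $\alpha\geq0$, a measure $\rho$ with $\int\min\{1,|h|^p\}\,d\rho<\infty$ and a finite measure $\sigma$ such that
\begin{equation}\label{eq:LK}
\cN(u)\simeq\alpha\|u\|_{L^p}^p+\int_{\R^N\setminus\{0\}}\|\delta_hu\|^p_{L^p}\,d\rho(h)+\int_{\Sph^{N-1}}\|\omega\cdot\nabla u\|_{L^p}^p\,d\sigma(\omega).
\end{equation}
Suppose in addition that $\cN$ is non-zero, invariant under $O(N)$, and satisfies $\cN(u(\lambda\,\cdot))=\lambda^{sp-N}\cN(u)$ for $\lambda>0$, where $s\in\R$. Then $0\leq s\leq1$, and $\cN(u)$ is comparable to $\|u\|^p_{L^p}$, $|u|^p_{\dot W^{s,p}}$ or $\|\nabla u\|^p_{L^p}$, according as $s=0$, $0<s<1$ or $s=1$.
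\end{theorem}

The representation \eqref{eq:LK} is modelled on the L\'evy--Khintchine and Beurling--Deny formulas. See \cite{BDM} for representation questions concerning $\Gamma$-limits.

The mechanism behind the lower bounds is that $k$ points can detect only boundedly many scales. If many well separated scales are switched on independently with probability $t$, then the expectation of a $k$-point functional behaves like a polynomial in $t$, while the $p$-th power of the norm behaves like $t^{p/q}$. This use of polynomials is akin to the symmetrization argument of Minsky and Papert \cite{MP}. That processes with equal $k$-dimensional marginals can be very different is familiar from F\"ollmer, Wu and Yor \cite{FWY} and from Benjamini, Kozma and Romik \cite{BKR}. The work here consists in making all the other scales invisible at a negligible cost in norm.

Theorems~\ref{thm:main} and~\ref{thm:between} are proved together in Section~\ref{sec2}, Theorem~\ref{thm:stat} in Section~\ref{sec3}, and Theorem~\ref{thm:two} in Section~\ref{sec4}. The Appendix contains the square function estimate used to construct the formulas. We do not treat the endpoint $p=1$ of Theorem~\ref{thm:main}. It would be interesting to know whether the Hardy--Sobolev space $\dot F^1_{1,2}$ has a finite-point formula.

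\section{Proof of Theorem \ref{thm:main}}\label{sec2}

Throughout this section, the next one and the Appendix, we put
\[
a:=\lceil s\rceil,\qquad b:=\lfloor s\rfloor+1,\qquad d:=b+1-a.
\]
Thus $a-1<s<b$, with $d=1$ if $s\notin\N$ and $d=2$ if $s\in\N$. Unless stated otherwise, implicit constants depend only on $N,s,p,q,k$ and on the constants in \eqref{eq:formula} or \eqref{eq:between}.

We use three standard facts. The first is the Fubini property
\begin{equation}\label{eq:Fubini}
\|u\|^p_{\F(\R^N)}\simeq\sum_{i=1}^N\int_{e_i^\perp}\|u(x'+\cdot\,e_i)\|^p_{\F(\R)}\,dx',
\end{equation}
which follows by dilation from its inhomogeneous form \cite[Theorem 4.4]{T2}. The second is that periodic and Euclidean spaces agree locally \cite[Chapter 9]{T1}, \cite[Chapter 3]{ST}. To state it, let $\T=\R/\Z$, and for $f\in C^\infty(\T)$ write
\[
\|f\|_{p,q}:=\Big|\int_\T f\Big|+\|G_qf\|_{L^p(\T)}.
\]
Fix a tensor product cut-off $\chi\in C_c^\infty(\R^N)$ equal to $1$ on $[-1,1]^N$, and let $\chi f$ stand for $\chi(x)f(x_1)$. Then, with the help of \eqref{eq:Fubini} when $N>1$,
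\begin{equation}\label{eq:lift}
\|\chi f\|_{\F(\R^N)}\simeq\|f\|_{p,q}.
\end{equation}
The third is that, with $s_0:=\min\{s,b-s\}>0$,
\begin{equation}\label{eq:decay}
|2^{js}\Delta_jf|\lesssim2^{-s_0|j-n|}\big(2^{ns}\|f\|_\infty+2^{n(s-b)}\|f^{(b)}\|_\infty\big),\qquad j,n\in\Z.
\end{equation}

\subsection*{Construction of the formulas}
If $s\in\N$ and $q=2$, take $\Phi_n(u)=n^{sp}\sum_i\|\delta^s_{e_i/n}u\|_{L^p}^p$. These are $(s+1)$-point functionals. They are bounded by, and converge to, $\sum_i\|\partial_i^su\|_{L^p}^p\simeq\|u\|^p_{\dot F^s_{p,2}}$.

For the other cases we use divided differences with $a+d=b+1$ nodes. For $f\in C_c^\infty(\R)$, $\varepsilon>0$ and $h\geq2a\varepsilon$, let
\begin{align*}
A^\varepsilon_hf(x)&:=h^b\,f[x,x+\varepsilon,\dots,x+(a-1)\varepsilon,\;x+h,\dots,x+dh],\\
S^\varepsilon f(x)&:=\Big(\int_{2a\varepsilon}^\infty|A^\varepsilon_hf(x)|^q\frac{dh}{h^{1+sq}}\Big)^{1/q}.
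\end{align*}

\begin{lemma}\label{lem:square}
If $1<q\leq p<\infty$, then for all $f\in C_c^\infty(\R)$,
\[
\|f\|_{\F(\R)}\lesssim\liminf_{\varepsilon\to0^+}\|S^\varepsilon f\|_{L^p}\leq\sup_{\varepsilon>0}\|S^\varepsilon f\|_{L^p}\lesssim\|f\|_{\F(\R)}.
\]
\end{lemma}

This is proved in the Appendix. If $m=p/q\in\N$, then $\|S^\varepsilon f\|_{L^p}^p$ is an integral over $x,h_1,\dots,h_m$ of a product of $m$ factors. The factors share their first $a$ nodes, so only $a+dm$ values of $f$ occur. Taking $\varepsilon=1/n$ and using \eqref{eq:Fubini}, we obtain an $(a+dm)$-point formula on $\R^N$.

This gives the upper bounds in Theorem~\ref{thm:main}. It also gives sufficiency in Theorem~\ref{thm:between}, by using the formula for $\dot F^s_{p,p/m}$ and repeating a point if $k>a+m$.

\subsection*{Hiding scales in Gaussian noise}
Let $\gamma$ be a standard Gaussian vector in $\R^D$ and let $A\colon\R^D\to\R^k$ be linear. If $c\in\R^D$ and $|c|\leq\lambda$, then for every Borel $F\geq0$,
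\begin{equation}\label{eq:Gauss}
\E F\big(A(c+\lambda\gamma)\big)\leq2^{k+1}\,\E F(2\lambda A\gamma).
\end{equation}
To see this Cameron--Martin type bound, scale to $\lambda=1$ and project onto $(\ker A)^\perp$, which has dimension at most $k$. There the ratio of the two densities is at most $2^k\exp(|y|^2/8-|y-c|^2/2)\leq2^ke^{|c|^2/6}$.

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:hide}
Suppose that $s\notin\N$ or $q\neq2$, and let $k,B\in\N$. There are $w_1,\dots,w_B\in C^\infty(\T)$, an integer $D$ and a linear map $T\colon\R^D\to C^\infty(\T)$ with the following properties.
\begin{enumerate}
\item[(a)] $\|\sum_{j\in J}w_j\|_{p,q}\simeq|J|^{1/q}$ for all $J\subset\{1,\dots,B\}$, with constants independent of $B$. If $s\notin\N$, this can be arranged simultaneously for $q$ and any given $q_1\in(1,\infty)$.
\item[(b)] $\E\|T\gamma\|_{p,q}^p\leq1$.
\item[(c)] Every $X\subset\T$ with $|X|\leq k$ determines, in a Borel manner, a set $J(X)\subset\{1,\dots,B\}$ with $|J(X)|\leq(k-a)_+/d$, such that for each $j\notin J(X)$ there is $c\in\R^D$ with $|c|\leq1/B$ and $w_j=Tc$ on $X$.
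\end{enumerate}
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1. The profile.}
For each $M\in\N$ there is a real trigonometric polynomial $w$ of mean zero such that, uniformly in $M$,
\begin{equation}\label{eq:profile}
G_qw\lesssim1,\qquad\int_\T(G_qw)^q\gtrsim1,\qquad\text{and}\quad\|w^{(s)}\|_\infty\lesssim M^{\frac12-\frac1q}\ \text{ if } s\in\N.
\end{equation}
If $s\notin\N$, take $w=\cos2\pi x$, which works for every $q$. If $s\in\N$, consider the Riesz products
\[
R_l=\prod_{m=1}^l\big(1+\mathrm iM^{-1/2}\cos(2\pi16^mx)\big),\qquad0\leq l\leq M,
\]
which have mean $1$ and satisfy $|R_l|\leq\sqrt e$. Define $w$ by
\[
w^{(s)}=M^{\frac12-\frac1q}\operatorname{Im}R_M=M^{-\frac1q}\sum_{l=1}^M\cos(2\pi16^lx)\operatorname{Re}R_{l-1}.
\]
The $l$-th summand is bounded, has spectrum in $\{\frac{14}{15}<16^{-l}|\xi|<\frac{16}{15}\}$, and has Fourier coefficient $1/2$ at $16^l$. Hence at most $3M$ of the functions $2^{js}\Delta_jw$ are non-zero, and each is $O(M^{-1/q})$. Those with $j=4,8,\dots,4M$ have $L^q$ norm $\gtrsim M^{-1/q}$. This gives \eqref{eq:profile}.

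Let $\eta>0$ be a small number, to be fixed in terms of $s,p,q,k,B$. We choose $M,H\in\N$ and $\kappa>0$ so that
\begin{equation}\label{eq:param}
\kappa H^{\frac1q-\frac12}\leq\eta,\qquad\text{and}\quad\|w^{(s)}\|_\infty\leq\kappa\ \text{ if } s\in\N.
\end{equation}
If $s\notin\N$, take $H=1$ and $\kappa=\eta$. If $s\in\N$ and $q<2$, make the same choice and take $M$ large. If $s\in\N$ and $q>2$, take $M=\kappa=1$ and $H$ large. This is the only use of the hypothesis on $(s,q)$.

\medskip
\noindent\textbf{Step 2. Proof of (a).}
Let $L\geq2k^2(H+3)$ be a large integer, chosen after all other parameters, and put
\[
w_j(x):=2^{-2jLs}w(2^{2jL}x).
\]
For large $L$, each $\Delta_i$ annihilates all but at most one $w_j$. So
\[
\Big(G_q\sum_{j\in J}w_j\Big)^q(x)=\sum_{j\in J}(G_qw)^q(2^{2jL}x).
\]
By Weyl's criterion, the distribution of $(2^{2jL}x)_{j\leq B}$ tends to the Haar measure of $\T^B$ as $L\to\infty$. Thus $\|\sum_{j\in J}w_j\|^p_{p,q}$ tends to
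\[
\int_{\T^B}\Big(\sum_{j\in J}(G_qw)^q(y_j)\Big)^{p/q}dy.
\]
By \eqref{eq:profile}, the inner sum is $\lesssim|J|$ everywhere and $\gtrsim|J|$ on average. The integral is therefore $\simeq|J|^{p/q}$.

\medskip
\noindent\textbf{Step 3. The noise, and proof of (b).}
For $0\leq j\leq B$ and $0\leq i<k^2$, define a block of $H$ consecutive scales by
\[
I_{j,i}:=(2j+1)L+i(H+3)+\{0,\dots,H-1\}.
\]
The scale $2jL$ of $w_j$ lies between the blocks $I_{j-1,i}$ and the blocks $I_{j,i}$, at distance at least $L/2$ from all of them.

Fix $\theta\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$. For $n$ in one of the blocks, $0\leq l<2^n$ and $0\leq\nu<k$, let $\theta_{n,l,\nu}$ be the periodization of $2^{-ns}(2^nx-l)^\nu\theta(2^nx-l)$. Put
\[
Tc:=\sigma\sum_{n,l,\nu}c_{n,l,\nu}\,\theta_{n,l,\nu},\qquad\sigma:=c_0H^{-1/q}.
\]
Apply \eqref{eq:decay} to the sums $\sum_{l,\nu}\pm\theta_{n,l,\nu}$. It shows that the Gaussian variable $2^{is}\Delta_iT\gamma(x)$ has standard deviation $\lesssim\sigma\sum_n2^{-s_0|i-n|}$, where $n$ runs over the blocks. With $r=\max\{p,q\}$, the inequalities of Minkowski and Young give
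\[
\big(\E\,G_q(T\gamma)(x)^r\big)^{q/r}\lesssim\sigma^q\sum_{i\in\Z}\Big(\sum_n2^{-s_0|i-n|}\Big)^q\lesssim\sigma^q(B+1)k^2H.
\]
Also $\int_\T T\gamma$ has standard deviation $\lesssim\sigma$. So (b) holds for a suitable $c_0=c_0(s,p,q,k,B)>0$.

\medskip
\noindent\textbf{Step 4. The set $J(X)$.}
Call a block $I$ \emph{free} if no distance between two points of $X$ lies in $(2^{-\max I},8\cdot2^{-\min I}]$. For fixed $j$, the intervals attached to the $k^2$ blocks $I_{j,i}$ are disjoint, so one of these blocks is free. Let $I_j$ be the first free one.

The relation $\operatorname{dist}(x,y)\leq2^{-\max I_j}$ is then transitive on $X$. It defines a partition $\Pi_j$, and $\Pi_j$ refines $\Pi_{j-1}$. Moreover,
\begin{equation}\label{eq:isolated}
\operatorname{diam}Z\leq2^{-n},\qquad\operatorname{dist}(Z,X\setminus Z)>8\cdot2^{-n}\qquad(Z\in\Pi_j,\ n\in I_j).
\end{equation}
Let $J(X)$ consist of those $j\in\{1,\dots,B\}$ for which some $Z\in\Pi_{j-1}$ satisfies
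\begin{equation}\label{eq:visible}
\sum_{Z'\in\Pi_j,\ Z'\subset Z}\min\{|Z'|,a\}\geq b+1.
\end{equation}
This set is determined by finitely many inequalities on the distances in $X$, so it is a Borel function of the points.

The numbers $\Psi_j:=\sum_{Z\in\Pi_j}\min\{|Z|,a\}$ are non-decreasing in $j$, and lie between $\min\{|X|,a\}$ and $|X|$. If $j\in J(X)$, then $\Psi_j-\Psi_{j-1}\geq b+1-a=d$. Hence $|J(X)|\leq(k-a)_+/d$.

\medskip
\noindent\textbf{Step 5. Proof of (c).}
We first show how to produce a polynomial on a single class $Z\in\Pi_j$. Identify a neighborhood of $Z$ with an interval of $\R$, and let
\[
Q(x)=\sum_{\nu<k}\alpha_\nu\prod_{i<\nu}(x-z_i),\qquad z_i\in Z.
\]
We claim that $Q\mathbf 1_Z=Tc$ on $X$ for some $c$ with
\begin{equation}\label{eq:cost}
|c|\leq\frac{C_k}{\sigma\sqrt H}\,\max_{n\in I_j}\sum_\nu|\alpha_\nu|\,2^{n(s-\nu)}.
\end{equation}
Indeed, for $n\in I_j$ pick $l$ with $|2^nz_0-l|\leq1$. By \eqref{eq:isolated}, the periodization of $\theta(2^nx-l)$ equals $\mathbf 1_Z$ on $X$. Expanding $Q$ in powers of $2^nx-l$ gives a solution $c$ that uses only the scale $n$ and has length at most $C_k\sigma^{-1}\sum_\nu|\alpha_\nu|2^{n(s-\nu)}$. These $H$ solutions are orthogonal, so their average satisfies \eqref{eq:cost}.

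Now let $j\notin J(X)$ and $Z\in\Pi_{j-1}$. Form a set $Y\subset Z$ by selecting $\min\{|Z'|,a\}$ points from each $Z'\in\Pi_j$ contained in $Z$. As \eqref{eq:visible} fails, $|Y|\leq b$. Let $Q$ be the Lagrange polynomial of $w_j$ on $Y$. Its Newton coefficients vanish unless $\nu\leq b-1\leq s$, and they are bounded by
\[
\|w_j^{(\nu)}\|_\infty=2^{2jL(\nu-s)}\|w^{(\nu)}\|_\infty.
\]
We produce $Q\mathbf 1_Z$ with the coarse block $I_{j-1}$.

Next, for each $Z'\subset Z$ let $Q'$ be the Lagrange polynomial of $w_j-Q$ on $Z'$, written in Newton form with the nodes in $Y$ listed first. Its coefficients vanish unless $\nu\geq a\geq s$. They are bounded by $2\|w_j^{(\nu)}\|_\infty$, because a divided difference of $Q$ of order $\nu\geq s$ is either zero or the $\nu$-th Newton coefficient of $Q$. We produce $Q'\mathbf 1_{Z'}$ with the fine block $I_j$.

In both situations, $(n-2jL)(s-\nu)\leq-L|s-\nu|/2$ for all the $n$ and $\nu$ that occur. By \eqref{eq:param}, the maximum in \eqref{eq:cost} is thus at most
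\[
2\sum_{\nu<k}2^{-L|s-\nu|/2}\|w^{(\nu)}\|_\infty\leq3\kappa,
\]
provided $L$ is large, independently of $X$. On $X$, the function $w_j$ is the sum of at most $2k$ pieces $Q\mathbf 1_Z$ and $Q'\mathbf 1_{Z'}$. So $w_j=Tc$ on $X$ with
\[
|c|\leq6kC_kc_0^{-1}\kappa H^{\frac1q-\frac12}\leq6kC_kc_0^{-1}\eta.
\]
It remains to choose $\eta=c_0/(6kC_kB)$.
\end{proof}

\subsection*{The lower bounds}
We can now finish the proofs of Theorems~\ref{thm:main} and~\ref{thm:between}.

\medskip
\noindent\textbf{Case 1. $s\notin\N$ or $q\neq2$.}
Assume \eqref{eq:between}, with $q_1=q$ if $s\in\N$, and let $\phi_n,\mu_n$ be the data of $\Phi_n$. We must find an integer $m\in[p/q_1,p/q]$ with $k\geq a+dm$.

Let $B\geq2$ and $1\leq y\leq B$. Let $\epsilon_1,\dots,\epsilon_B\in\{0,1\}$ be independent of each other and of $\gamma$, with $\Prob(\epsilon_j=1)=y/B$. For $\mathbf x=(x_1,\dots,x_k)\in(\R^N)^k$, let $X\subset\T$ be the set of first coordinates of the $x_i$, taken modulo $1$. Put
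\[
u_\lambda:=\chi\Big(\sum_{j=1}^B\epsilon_jw_j+\lambda T\gamma\Big),\qquad
u^{X}:=\chi\Big(\sum_{j\in J(X)}\epsilon_jw_j+2T\gamma\Big),
\]
and
\[
P_{n,B}(y):=\int\E\,\phi_n\big(\mathbf x,u^X(x_1),\dots,u^X(x_k)\big)\,d\mu_n(\mathbf x).
\]
For fixed $\mathbf x$ and $(\epsilon_j)$, Proposition~\ref{prop:hide}(c) shows that $\sum_{j\notin J(X)}\epsilon_jw_j=Tc$ on $X$, where $|c|\leq1$. We apply \eqref{eq:Gauss} once with $(c,\lambda)=(c,1)$ and once with $(-c,2)$, and then integrate. This gives
\begin{equation}\label{eq:squeeze}
2^{-k-1}\,\E\Phi_n(u_1)\leq P_{n,B}(y)\leq2^{k+1}\,\E\Phi_n(u_4).
\end{equation}

The binomial variable $S=\sum_j\epsilon_j$ has mean $y\geq1$, so $\E S^\alpha\simeq_\alpha y^\alpha$ for each $\alpha>0$. Combine this with \eqref{eq:squeeze}, \eqref{eq:between}, Fatou's lemma, \eqref{eq:lift}, and parts (a) and (b) of the proposition. We obtain
\[
c\,y^{p/q_1}-C\leq\liminf_{n\to\infty}P_{n,B}(y)\leq\sup_nP_{n,B}(y)\leq Cy^{p/q}\qquad(1\leq y\leq B),
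\]
with $c,C>0$ independent of $B$.

Now split the integral defining $P_{n,B}$ according to the set $J=J(X)$ and the values $(\epsilon_j)_{j\in J}$. This expresses $P_{n,B}(y)$ as a combination of the functions $(y/B)^i(1-y/B)^{|J|-i}$. The coefficients are non-negative, and they are finite by the upper bound at $y=1$. So $P_{n,B}$ is a polynomial of degree at most $(k-a)_+/d$.

These polynomials are uniformly bounded on $[1,2]$. Passing to subsequential limits, first in $n$ and then in $B$, we get a polynomial $P$ of degree $m\leq(k-a)_+/d$ with
\[
c\,y^{p/q_1}-C\leq P(y)\leq Cy^{p/q}\qquad\text{for all } y\geq1.
\]
Hence $p/q_1\leq m\leq p/q$. In particular $m\geq1$, and so $k\geq a+dm$.

\medskip
\noindent\textbf{Case 2. $s\in\N$ and $q=2$.}
Suppose there is a formula with $k\leq s$. For $\lambda\geq1$, the derivatives of $f_\lambda(t)=\lambda^{1-s}\cos\lambda t$ of order less than $s$ are bounded by $1$. So at any $k$ points of the projection of $\operatorname{supp}\chi$ to the first axis, $f_\lambda$ agrees with a polynomial of degree less than $s$ whose coefficient vector has length at most $R=R(s,\chi)$. Put $W(t)=R\sum_{\nu<s}\gamma_\nu t^\nu$. By \eqref{eq:Gauss},
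\[
\E\Phi_n\big(\chi(f_\lambda+W)\big)\leq2^{k+1}\,\E\Phi_n(2\chi W)\lesssim1.
\]
Fatou's lemma shows that $\|\chi f_\lambda\|_{\dot F^s_{p,2}}$ is bounded in $\lambda$. This is false, since $\|\partial_1^s(\chi f_\lambda)\|_{L^p}\to\infty$. \qed

\section{Functions with the same $k$-point statistics}\label{sec3}

In this section we prove Theorem~\ref{thm:stat}. Gaussian noise gives only comparable laws, so we replace it by a finite construction that gives equal ones. We call a random function \emph{simple} if it takes finitely many values, all of them smooth. For $f\in C^\infty(\T)$ put
\begin{equation}\label{eq:Besov}
\cE(f):=\|G_qf\|^q_{L^q(\T)}\simeq\int_0^\infty\|\delta_h^bf\|^q_{L^q(\T)}\frac{dh}{h^{1+sq}}\simeq\|f^{(a)}\|^q_{B^{s-a}_{q,q}(\T)};
\end{equation}
see \cite[Chapter 3]{ST} for these equivalences. The first lemma says that $\cE$ cannot be estimated from local information.

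\begin{lemma}\label{lem:local}
Suppose that $s\notin\N$ or $q\neq2$, and let $\Lambda>0$. There are $r\in(0,1)$ and simple random functions $f^0,f^1$ on $\T$, supported in $[\frac14,\frac34]$, whose restrictions to each interval of length $r$ have the same law, and such that $\E\,\cE(f^1)>\Lambda\,\E\,\cE(f^0)$.
\end{lemma}

\begin{proof}
\noindent\textbf{Step 1. Step functions.}
We first find integer-valued functions $h^0,h^1$ on $\T$, of mean zero and constant on the dyadic intervals of some length $2^{-M}$, which are equimeasurable and make the ratio $\|h^1\|_{B^{s-a}_{q,q}}/\|h^0\|_{B^{s-a}_{q,q}}$ as large as we please. Let $r_1,r_2,\dots$ be the Rademacher functions. If $s\notin\N$, then $s-a<0$, and $h^1=r_1$, $h^0=r_M$ will do.

If $s\in\N$, we use the Haar characterization \cite[Chapter 2]{T3}: for $h$ of mean zero,
\[
\|h\|^q_{B^0_{q,q}}\simeq\sum_{j\geq1}\|E_jh-E_{j-1}h\|_{L^q}^q,
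\]
where $E_j$ averages over dyadic intervals of length $2^{-j}$. Thus $h=r_1+\dots+r_M$ has norm $\simeq M^{1/q}$. Its increasing rearrangement $h^*$ on $[0,1)$ satisfies
\[
\|E_1h^*\|_{L^q}=\|h\|_{L^1},\qquad\|h^*-E_jh^*\|_{L^q}\lesssim2^{-j/(2q)}\|h\|_{L^{2q}}.
\]
For the last bound, use H\"older's inequality on the two extreme dyadic intervals. On the other intervals, the oscillations of $h^*$ add up to at most $2\cdot2^{j/(2q)}\|h\|_{L^{2q}}$. By Khintchine's inequality, $h^*$ therefore has norm $\simeq M^{1/2}$. Since $q\neq2$, we may take $h$ and $h^*$, in the appropriate order.

\medskip
\noindent\textbf{Step 2. Splines.}
Let $K=2^M$. For $\epsilon\in\{0,1\}$ and $i\in\Z$, let $c_i^\epsilon$ be the value of $h^\epsilon$ on $[i/K,(i+1)/K)$. Take a smooth $\rho\geq0$ of total variation $2$, supported in $[\eta,1-\eta]$ and equal to $1$ on $[2\eta,1-2\eta]$. As $\eta\to0$, the function $\sum_ic_i^\epsilon\rho(Kx-i)$ tends to $h^\epsilon$ in $L^q$ and stays bounded in $BV$. It therefore converges in $B^{s-a}_{q,q}$, because $\|\Delta_jh\|_{L^q}\lesssim2^{-j/q}\|h\|_{BV}$. We fix a small $\eta$. By \eqref{eq:Besov}, if $g^\epsilon$ is a $K$-periodic solution of
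\[
(g^\epsilon)^{(a)}=\sum_ic_i^\epsilon\rho(\cdot-i),
\]
then the ratio $\cE(g^1(K\,\cdot))/\cE(g^0(K\,\cdot))$ is as large as we please.

We choose these solutions as follows. Let $\partial$ be the backward difference with step $1$. Let $\beta$ be the $a$-fold primitive of $\rho$ that vanishes on $(-\infty,\eta]$. On $[1-\eta,\infty)$ it equals a polynomial $P_0$ of degree $a-1$, so $\partial^a\beta$ has compact support. The integer translates of $P_0$ generate a lattice $\Gamma$ in the space of polynomials of degree less than $a$, with basis $P_0,\partial P_0,\dots,\partial^{a-1}P_0$.

Since $c^\epsilon$ has mean zero, $c^\epsilon=\partial^a\alpha^\epsilon$ for a $K$-periodic rational sequence $\alpha^\epsilon$. After multiplying $h^0$ and $h^1$ by a common integer, we may assume that the $\alpha_i^\epsilon$ are integers. Put $g^\epsilon:=\sum_i\alpha^\epsilon_i(\partial^a\beta)(\cdot-i)$. Then
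\begin{equation}\label{eq:germ}
g^\epsilon-c^\epsilon_i\beta(\cdot-i)\ \text{ agrees on } I_i:=(i-\eta,i+1+\eta)\text{ with an element of }\Gamma.
\end{equation}

\medskip
\noindent\textbf{Step 3. Local domination.}
Let $R=2^nK$ with $n\geq2$ large, and fix $0\leq i<R$. By equimeasurability, there is a permutation $\tau\mapsto\tau'$ of $\{0,\dots,K-1\}$ with $c^1_{i+\tau}=c^0_{i+\tau'}$. By \eqref{eq:germ},
\[
g^1(\cdot+\tau)=g^0(\cdot+\tau')+Q_{i,\tau}\quad\text{on } I_i,\qquad\text{where } Q_{i,\tau}\in\Gamma.
\]
The derivatives of $g^0$ and $g^1$ are bounded, so Taylor's formula gives $|Q_{i,\tau}|\leq C_0R^{a-1}$ on $[0,R]$, with $C_0$ independent of $R$, $i$ and $\tau$. Let
\[
\Gamma_t:=\{Q\in\Gamma\colon|Q|\leq tC_0R^{a-1}\text{ on }[0,R]\}.
\]
In an $a$-dimensional normed space, a ball of radius $2$ is covered by $9^a$ balls of radius $1/2$. Hence $|\Gamma_2|\leq9^a|\Gamma_1|$.

Fix $\zeta\in C_c^\infty(\frac14,\frac34)$ with $\sum_{l=0}^3\zeta(\cdot-\frac l4)=1$ on $\T$. Choose $\tau\in\{0,\dots,K-1\}$, $Q_1\in\Gamma_1$ and $Q_2\in\Gamma_2$ uniformly and independently. For $x\in[0,1]$ put
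\begin{align*}
\tilde f(x)&:=R^{-s}\zeta(x)\big(g^1(Rx+\tau)+Q_1(Rx)\big),\\
f^0(x)&:=R^{-s}\zeta(x)\big(g^0(Rx+\tau)+Q_2(Rx)\big).
\end{align*}
The injection $(\tau,Q_1)\mapsto(\tau',Q_1+Q_{i,\tau})$ shows that
\begin{equation}\label{eq:dom}
\operatorname{law}\big(\tilde f|_{I_i/R}\big)\leq9^a\operatorname{law}\big(f^0|_{I_i/R}\big),\qquad0\leq i<R.
\end{equation}

We next compare energies as $R\to\infty$. The terms containing $Q_1$ and $Q_2$ are $O(R^{a-1-s})=o(1)$ in every $C^m$ norm. The function $g_R=R^{-s}g^\epsilon(R\,\cdot+\tau)$ tends to zero uniformly, has period $1/4$, and satisfies $\cE(g_R)=K^{-sq}\cE(g^\epsilon(K\,\cdot))$. It is the sum of four translates of $\zeta g_R$, and multiplication by $\zeta$ is bounded on $B^s_{q,q}(\T)$. So
\[
4^{-q}\cE(g_R)\leq\cE(\zeta g_R)\lesssim\cE(g_R)+o(1).
\]
For large $R$, the ratio $\E\,\cE(\tilde f)/\E\,\cE(f^0)$ is thus comparable to the ratio in Step 2. We may assume that it exceeds $9^a\Lambda$.

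\medskip
\noindent\textbf{Step 4. From domination to equality.}
By \eqref{eq:dom}, the signed measure
\[
(1-9^{-a})^{-1}\big(\operatorname{law}(f^0)-9^{-a}\operatorname{law}(\tilde f)\big)
\]
restricts to a finitely supported probability measure on the functions on each interval $I_i/R$. Only consecutive intervals overlap, and the corresponding measures agree on the overlaps.

Such a chain of marginals can be glued, as in \cite{Vo}. We sample the pieces from left to right, each time conditioning on the overlap with the previous piece. This yields a simple random function $f^*$ with the given marginals, and it is supported in $[\frac14,\frac34]$ because each piece is. Let $f^1$ be $\tilde f$ with probability $9^{-a}$, and $f^*$ otherwise. Then $f^1$ and $f^0$ have the same law on each $I_i/R$, and $\E\,\cE(f^1)\geq9^{-a}\E\,\cE(\tilde f)$. The lemma follows with $r=\eta/R$.
\end{proof}

\begin{lemma}\label{lem:moments}
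Let $\alpha\in(0,\infty)\setminus\{1,\dots,k-1\}$ and $\Lambda>0$. There are finitely supported probability measures $\pi,\pi'$ on $[0,1]$ with the same moments of order at most $k-1$, such that $\int t^\alpha d\pi>\Lambda\int t^\alpha d\pi'$.
\end{lemma}

\begin{proof}
For $z\in\R^k$, let $\mathfrak p(z)$ be the infimum of $\Lambda\int t^\alpha d\pi'-\int t^\alpha d\pi$ over all finitely supported non-negative measures with $\int(1,t,\dots,t^{k-1})\,d(\pi'-\pi)=z$. If the lemma fails, then $\mathfrak p(0)=0$, and so $\mathfrak p$ is finite and sublinear. Let $\ell\leq\mathfrak p$ be linear, and put $P(t)=\ell(1,t,\dots,t^{k-1})$. Testing with point masses gives $t^\alpha\leq P(t)\leq\Lambda t^\alpha$ on $[0,1]$. Then $\alpha$ is the order of vanishing of $P$ at $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stat}(i)]
Let $\Lambda'$ be large, and take $\pi,\pi'$ from Lemma~\ref{lem:moments} with $\alpha=p/q$ and constant $\Lambda'$. By Lemma~\ref{lem:local} and continuity, we can choose $f^0,f^1$ so that the function $e(t):=t\,\E\,\cE(f^1)+(1-t)\,\E\,\cE(f^0)$ satisfies
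\begin{equation}\label{eq:gap}
\int e(t)^{p/q}\,d\pi>\Lambda'\int e(t)^{p/q}\,d\pi'.
\end{equation}
Here $e>0$ on $[0,1]$, since $f^0=0$ would force $f^1=0$.

Let $B,L$ be large integers, $t\in[0,1]$ and $\vartheta\in\T^B$. Independently for $j=1,\dots,B$, we build a random function $F_j$ on $\T$ as follows. Choose $\epsilon_j\in\{0,1\}$ with $\Prob(\epsilon_j=1)=t$. Given $\epsilon_j$, let $f_{j,i}$, $0\leq i<2^{jL}$, be independent copies of $f^{\epsilon_j}$. On the $i$-th \emph{cell} of level $j$, set
\[
F_j\big(\vartheta_j+2^{-jL}(i+x)\big):=2^{-jLs}f_{j,i}(x),\qquad0\leq x<1.
\]
Put $F=\sum_jF_j$. Let $u=\chi F$ with $t$ drawn from $\pi$, and let $v=\chi F$ with $t$ drawn from $\pi'$. For fixed $\vartheta$, both are simple.

We claim that if $2^Lr>k$, then $u$ and $v$ have the same $k$-point laws for every $\vartheta$. Let $X\subset\T$ with $|X|\leq k$. Say that $X$ \emph{sees} the level $j$ if two of its points are at a distance in $(r2^{-jL},2^{-jL}]$. Choose one such pair for each level that is seen. These pairs are distinct, and they form a graph on $X$ without cycles, because the longest edge of a cycle would exceed the sum of the others. So $X$ sees at most $k-1$ levels.

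If $j$ is not seen, then the points of $X$ in any one cell of level $j$ lie in an interval of length $r2^{-jL}$. By Lemma~\ref{lem:local} and the independence of the cells, the law of $F_j|_X$ does not depend on $t$. For the other levels, it is affine in $t$. Hence the law of $F|_X$ is a polynomial in $t$ of degree at most $k-1$, and the claim follows from the choice of $\pi$ and $\pi'$.

To estimate the norms, we let $\vartheta$ be uniformly distributed. First,
\begin{equation}\label{eq:cells}
\cE(F_j)\simeq2^{-jL}\sum_i\cE(f_{j,i}).
\end{equation}
Indeed, the part of the integral in \eqref{eq:Besov} where $h\leq2^{-jL}/(4b)$ splits exactly over the cells. The rest is $\lesssim2^{-jL}\sum_i\|f_{j,i}\|_{L^q}^q$. This is controlled by the first part, since telescoping gives $\|f\|_{L^q}\lesssim\|\delta_h^bf\|_{L^q}$ when $f$ is supported in $[\frac14,\frac34]$ and $\frac1{8b}\leq h\leq\frac1{4b}$. The same reasoning applies to each $\cE(f_{j,i})$, and \eqref{eq:cells} follows.

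Now fix $x$ and $t$. The variables $Y_j=(G_qF_j)^q(x)$ are independent. By \eqref{eq:decay}, they are bounded by a constant independent of $j$, $B$ and $L$. By \eqref{eq:cells} and the uniform shift, $\E Y_j=\E\,\cE(F_j)\simeq e(t)$. So Chebyshev's inequality allows us to fix $B$ such that
\[
\E\Big(\sum_jY_j\Big)^{p/q}\simeq(Be(t))^{p/q}\quad\text{for all } x,\ t \text{ and } L.
\]
By \eqref{eq:decay} again, discarding the entries with $|l-jL|\geq L/2$ changes the sequence $(2^{ls}\Delta_lF_j(x))_l$ by $o(1)$ in $\ell^q$ as $L\to\infty$. The truncated sequences have disjoint supports. Thus $G_qF(x)=(\sum_jY_j)^{1/q}+o(1)$ and $\int_\T F=o(1)$, uniformly. For large $L$, we conclude from \eqref{eq:lift} that
\[
\E\|\chi F\|^p_{\F}\simeq(Be(t))^{p/q},
\]
with constants independent of $\Lambda'$. By \eqref{eq:gap}, if $\Lambda'$ is large enough, the inequality in (i) holds on average over $\vartheta$. It therefore holds for some fixed $\vartheta$.
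\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stat}(ii)]
Take $u,v$ from part (i), with $2^{k+3}\Lambda^p$ in place of $\Lambda$. We place independent copies of them along a line. Let $M$ be large and $M'=2^{k+2}M$. Let $u_1,\dots,u_M$ be independent copies of $u$. Let $v_1,\dots,v_{M'}$ be independent, each being \emph{blank} with probability $1/2$ and a copy of $v$ otherwise. All other $u_m$ and $v_m$, $m\in\Z$, are blank. A blank acts as the zero function, but we treat it as a separate symbol.

Consider sets $\emptyset\neq I\subset J\subset\Z$ with $|J|\leq k$ and $\operatorname{diam}I<M$. For possible values $(f_i)_{i\in I}$ of $u$, count the $m\in\Z$ such that $u_{m+i}=f_i$ for $i\in I$ and $u_{m+i}$ is blank for $i\in J\setminus I$. This count has expectation at most $M\prod_{i\in I}\Prob(u=f_i)$. The analogous count for $v$ has expectation at least
\[
(M'-M)2^{-k}\prod_{i\in I}\Prob(v=f_i)\geq3M\prod_{i\in I}\Prob(v=f_i).
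\]
Changing one term of a sequence changes each count by at most $k$. There are only $O(M^k)$ different counts, since we may translate $J$ and ignore its elements at distance more than $M'$ from $I$. By the bounded differences inequality and the law of large numbers, for large $M$ there is a realization with the following properties:
\begin{itemize}
\item every count for $u$ is at most $2M\prod_{i\in I}\Prob(u=f_i)$;
\item every count for $v$ is at least $2M\prod_{i\in I}\Prob(v=f_i)$;
\item $\sum_m\|u_m\|^p_{\F}\geq\frac M2\,\E\|u\|^p_{\F}$ and $\sum_m\|v_m\|^p_{\F}\leq M'\,\E\|v\|^p_{\F}$.
\end{itemize}
Fix this realization, and put
\[
U:=\sum_mu_m(\cdot-m\ell e_1),\qquad V:=\sum_mv_m(\cdot-m\ell e_1).
\]
As $\ell\to\infty$, we have $\|U\|^p_{\F}\to\sum_m\|u_m\|^p_{\F}$, and likewise for $V$, because far translates decouple in $L^p(\ell^q)$. So for large $\ell$ we have $\|U\|_{\F}>\Lambda\|V\|_{\F}$, and all $u_m,v_m$ are supported in the slab $\Sigma=\{x\colon-\ell/2\leq x\cdot e_1<\ell/2\}$.

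It remains to check that $U\prec_kV$. We may assume $0\notin A$, as otherwise both measures are infinite. For $x\in\Sigma$, write $x+h_i=y_i+m_i\ell e_1$ with $y_i\in\Sigma$ and $m_i\in\Z$, and let $J=\{m_1,\dots,m_k\}$. Then $U(x+m\ell e_1+h_i)=u_{m+m_i}(y_i)$. Sorting the integers $m$ by the set $I$ of non-blank positions, we get
\[
\#\big\{m\colon(U(x+m\ell e_1+h_i))_{i=1}^k\in A\big\}\leq2M\sum_{I}\Prob\Big(\big(\mathbf 1_I(m_i)\,u^{(m_i)}(y_i)\big)_{i=1}^k\in A\Big).
\]
Here the $u^{(m)}$ are fresh independent copies of $u$, and $I$ runs over the non-empty subsets of $J$ of diameter less than $M$. The reverse inequality holds with $V$ and $v$ in place of $U$ and $u$. The two right-hand sides are equal by part (i). Integrating over $x\in\Sigma$ completes the proof.
\end{proof}

\section{Formulas built on first differences}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The idea is to make the kernels almost homogeneous by averaging over multiples of $u$. Since $\Phi_n(0)=0$, we may assume $\phi_n(h,0)=0$. For $0<\varepsilon\leq1/2$ put
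\[
\phi_{n,\varepsilon}(h,z):=\frac\varepsilon4\sum_\pm\int_\R\phi_n(h,\pm e^\tau z)\,e^{-p\tau-\varepsilon|\tau|}\,d\tau.
\]
By the homogeneity of $\cN$ and Fatou's lemma, the corresponding functionals $\Phi_{n,\varepsilon}$ satisfy \eqref{eq:formula} with the same constants.

Let $\Theta^+_\varepsilon(y)$ and $\Theta^-_\varepsilon(y)$ be the larger and the smaller of $y^{p+\varepsilon}$ and $y^{p-\varepsilon}$, and let $m(r)=\min\{1,r\}$. A translation in $\tau$ shows that
\[
\Theta^-_\varepsilon(|y|)\,\phi_{n,\varepsilon}(h,z)\leq\phi_{n,\varepsilon}(h,yz)\leq\Theta^+_\varepsilon(|y|)\,\phi_{n,\varepsilon}(h,z).
\]
Hence, with $d\pi_{n,\varepsilon}(h):=\phi_{n,\varepsilon}(h,m(|h|))\,d\mu_n(h)$,
\begin{equation}\label{eq:pm}
\int F^-_{u,\varepsilon}\,d\pi_{n,\varepsilon}\leq\Phi_{n,\varepsilon}(u)\leq\int F^+_{u,\varepsilon}\,d\pi_{n,\varepsilon},
\qquad F^\pm_{u,\varepsilon}(h):=\int_{\R^N}\Theta^\pm_\varepsilon\Big(\frac{|\delta_hu|}{m(|h|)}\Big)dx.
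\end{equation}
In polar coordinates $h=r\omega$, the functions $F^\pm_{u,\varepsilon}$ extend continuously to the compact space $[0,\infty]\times\Sph^{N-1}$. As $\varepsilon\to0$, they converge uniformly to the function $F_u$ which equals $\|\omega\cdot\nabla u\|_{L^p}^p$ at $r=0$, equals $2\|u\|_{L^p}^p$ at $r=\infty$, and equals $m(r)^{-p}\|\delta_hu\|^p_{L^p}$ in between.

For a fixed $u_0\neq0$ we have $F^-_{u_0,\varepsilon}\geq\min F^-_{u_0,1/2}>0$. So the measures $\pi_{n,\varepsilon}$ have uniformly bounded mass. Take weak-$*$ limits along subsequences, first as $n\to\infty$ and then as $\varepsilon\to0$. By \eqref{eq:pm}, the limit $\pi$ satisfies $\cN(u)\simeq\int F_u\,d\pi$, which is \eqref{eq:LK}.

For the second assertion, let $\Omega_u(r)$ be the average of $\|\delta_hu\|^p_{L^p}$ over $|h|=r$. Average \eqref{eq:LK} over $O(N)$ and apply it to $u(\lambda\,\cdot)$. This gives a constant $\beta\geq0$ and a measure $\bar\rho$ on $(0,\infty)$ such that
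\begin{equation}\label{eq:dil}
\lambda^{sp}\cN(u)\simeq\alpha\|u\|^p_{L^p}+\int\Omega_u(\lambda r)\,d\bar\rho(r)+\beta\lambda^p\|\nabla u\|^p_{L^p},\qquad\lambda>0.
\end{equation}
Choose $u_0$ with $\cN(u_0)>0$. Since $\Omega_{u_0}\simeq m^p$, we get
\begin{equation}\label{eq:test}
\alpha+\int m(\lambda r)^p\,d\bar\rho(r)+\beta\lambda^p\simeq\lambda^{sp}.
\end{equation}
The left side is non-decreasing in $\lambda$, and its quotient by $\lambda^p$ is non-increasing. So $0\leq s\leq1$.

If $s=0$, then $\beta=0$ and $\bar\rho$ is finite. Letting $\lambda\to\infty$ in \eqref{eq:dil} gives $\cN(u)\simeq\|u\|_{L^p}^p$. If $s=1$, then $\alpha=0$ and $\int r^pd\bar\rho<\infty$. Dividing \eqref{eq:dil} by $\lambda^p$ and letting $\lambda\to0$ gives $\cN(u)\simeq\|\nabla u\|_{L^p}^p$. If $0<s<1$, then $\alpha=\beta=0$. We integrate \eqref{eq:dil} against $m(1/\lambda)^p\,d\lambda/\lambda$ and use \eqref{eq:test} to obtain
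\[
\cN(u)\simeq\int_0^\infty\Omega_u(t)\int m(r/t)^p\,d\bar\rho(r)\,\frac{dt}t\simeq\int_0^\infty\Omega_u(t)\frac{dt}{t^{1+sp}}\simeq|u|^p_{\dot W^{s,p}}.\qedhere
\]
\end{proof}

\section{Appendix: A square function with shared nodes}

\begin{proof}[Proof of Lemma~\ref{lem:square}]
We follow the usual Littlewood--Paley approach to difference norms, keeping the bounds uniform in $\varepsilon$. Let $\cM$ be the Hardy--Littlewood maximal operator and $f_j=\Delta_jf$. Since $f_j$ has spectrum in $\{|\xi|\leq2^{j+1}\}$,
\[
|f_j^{(\nu)}(y)|\lesssim_\nu2^{j\nu}\cM f_j(x)\qquad\text{when }|x-y|\leq4\cdot2^{-j}.
\]
Let $2^{-l}\leq h\leq2^{1-l}$ and $h\geq2a\varepsilon$. If $j\leq l$, the mean value theorem for divided differences gives
\[
|A_h^\varepsilon f_j(x)|\lesssim2^{(j-l)b}\cM f_j(x).
\]
If $j>l$, we subtract from $f_j$ its Lagrange polynomial at the first $a$ nodes, which does not change $A_h^\varepsilon f_j(x)$. The Newton coefficients of this polynomial are $\varepsilon^{-\nu}\delta_\varepsilon^\nu f_j(x)/\nu!$ for $\nu<a$, and they are $O(\cM f_j^{(\nu)}(x))$. Each of the last $d$ nodes is at distance at least $h/2$ from all other nodes. Therefore
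\[
|A_h^\varepsilon f_j(x)|\lesssim2^{(j-l)(a-1)}\cM\cM f_j(x)+\sum_{i=1}^d|f_j(x+ih)|.
\]

Multiply these estimates by $2^{ls}$, and fix the value of $j-l$. The maximal terms are handled by the Fefferman--Stein inequality in $L^p(\ell^q)$. For the translates we use
\[
\Big\|\sum_l2^l\int_0^{2^{2-l}}F_l(\cdot+h)\,dh\Big\|_{L^{p/q}}\lesssim\Big\|\sum_lF_l\Big\|_{L^{p/q}}\qquad(F_l\geq0),
\]
which holds by duality, as $p/q\geq1$ and $\cM$ is bounded on $L^{(p/q)'}$. The resulting contribution to $\|S^\varepsilon f\|_{L^p}$ is $\lesssim2^{(j-l)(b-s)}\|f\|_{\F}$ if $j\leq l$, and $\lesssim2^{(j-l)(a-1-s)}\|f\|_{\F}$ if $j>l$. Since $a-1<s<b$, summing over $j-l$ proves the upper bound.

For the lower bound, the Hermite--Genocchi formula shows that as $\varepsilon\to0^+$,
\[
A^\varepsilon_hf(x)\to A_h^0f(x):=h^b\int f^{(b)}(x+hy)\,d\tau(y),
\]
where $\tau$ is a positive measure on $[0,d]$ of mass $1/b!$. By Fatou's lemma and H\"older's inequality,
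\[
\liminf_{\varepsilon\to0^+}\|S^\varepsilon f\|_{L^p}\gtrsim\Big\|\Big(\sum_l|2^{ls}\bar A_lf|^q\Big)^{1/q}\Big\|_{L^p},\qquad\bar A_l:=\int_1^2A^0_{2^{-l}t}\,dt.
\]
The symbol of $\bar A_l$ is $\alpha(2^{-l}\xi)$, where $\alpha$ is smooth and $\alpha(\xi)=c\,\xi^b+O(|\xi|^{b+1})$ with $c\neq0$. So $\psi(2^{l_0}\xi)/\alpha(\xi)$ belongs to $C_c^\infty(\R)$ for a large fixed $l_0$. It follows that $|\Delta_{l-l_0}f|\lesssim\cM(\bar A_lf)$, and one more application of the Fefferman--Stein inequality finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKR} I. Benjamini, G. Kozma and D. Romik, \emph{Random walks with $k$-wise independent increments}, Electron. Commun. Probab. \textbf{11} (2006), 100--107.

\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal control and partial differential equations, IOS Press, 2001, 439--455.

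\bibitem{BDM} A. Braides and G. Dal Maso, \emph{Validity and failure of the integral representation of $\Gamma$-limits of convex non-local functionals}, arXiv:2305.04679.

\bibitem{BSY} D. Brazke, A. Schikorra and P.-L. Yung, \emph{Bourgain--Brezis--Mironescu convergence via Triebel--Lizorkin spaces}, arXiv:2109.04159.

\bibitem{BSVY} H. Brezis, A. Seeger, J. Van Schaftingen and P.-L. Yung, \emph{Families of functionals representing Sobolev norms}, Anal. PDE \textbf{17} (2024); arXiv:2109.02930.

\bibitem{BVY} H. Brezis, J. Van Schaftingen and P.-L. Yung, \emph{A surprising formula for Sobolev norms}, Proc. Natl. Acad. Sci. USA \textbf{118} (2021); arXiv:2003.05216.

\bibitem{Da} D. D\c{a}browski, \emph{Characterization of Sobolev--Slobodeckij spaces using curvature energies}, arXiv:1710.00263.

\bibitem{DM1} \'O. Dom\'inguez and M. Milman, \emph{New Brezis--Van Schaftingen--Yung--Sobolev type inequalities connected with maximal inequalities and one parameter families of operators}, arXiv:2010.15873.

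\bibitem{DM2} \'O. Dom\'inguez and M. Milman, \emph{Bourgain--Brezis--Mironescu--Maz'ya--Shaposhnikova limit formulae for fractional Sobolev spaces via interpolation and extrapolation}, arXiv:2111.06297.

\bibitem{DSSVY} \'O. Dom\'inguez, A. Seeger, B. Street, J. Van Schaftingen and P.-L. Yung, \emph{Spaces of Besov--Sobolev type and a problem on nonlinear approximation}, J. Funct. Anal. \textbf{284} (2023); arXiv:2112.05539.

\bibitem{FWY} H. F\"ollmer, C.-T. Wu and M. Yor, \emph{On weak Brownian motions of arbitrary order}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{36} (2000), 447--487.

\bibitem{GY} Q. Gu and P.-L. Yung, \emph{A new formula for the $L^p$ norm}, J. Funct. Anal. \textbf{281} (2021); arXiv:2102.09657.

\bibitem{HYYZ} T. P. Hyt\"onen, D. Yang, W. Yuan and Y. Zhao, \emph{Weak-type characterizations of Sobolev and bounded variation spaces on metric measure spaces}, arXiv:2608.24106.

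\bibitem{LYYYZ} X. Lin, D. Yang, S. Yang, W. Yuan and Y. Zhang, \emph{Gamma-convergence of weak-type nonlocal functionals}, arXiv:2610.07001.

\bibitem{MS} V. Maz'ya and T. Shaposhnikova, \emph{On the Bourgain, Brezis, and Mironescu theorem concerning limiting embeddings of fractional Sobolev spaces}, J. Funct. Anal. \textbf{195} (2002), 230--238.

\bibitem{MP} M. Minsky and S. Papert, \emph{Perceptrons}, MIT Press, 1969.

\bibitem{Ng} H.-M. Nguyen, \emph{Some new characterizations of Sobolev spaces}, J. Funct. Anal. \textbf{237} (2006), 689--720.

\bibitem{ST} H.-J. Schmeisser and H. Triebel, \emph{Topics in Fourier analysis and function spaces}, Wiley, 1987.

\bibitem{St} E. M. Stein, \emph{The characterization of functions arising as potentials}, Bull. Amer. Math. Soc. \textbf{67} (1961), 102--104.

\bibitem{Str} R. S. Strichartz, \emph{Multipliers on fractional Sobolev spaces}, J. Math. Mech. \textbf{16} (1967), 1031--1060.

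\bibitem{T1} H. Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.

\bibitem{T2} H. Triebel, \emph{The structure of functions}, Birkh\"auser, 2001.

\bibitem{T3} H. Triebel, \emph{Bases in function spaces, sampling, discrepancy, numerical integration}, European Mathematical Society, 2010.

\bibitem{Vo} N. N. Vorob'ev, \emph{Consistent families of measures and their extensions}, Theory Probab. Appl. \textbf{7} (1962), 147--163.

\end{thebibliography}

\end{document}
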